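\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,proof,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lang}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\all}[2]{\mathsf{all}\ #1\ #2}
\newcommand{\some}[2]{\mathsf{some}\ #1\ #2}
\newcommand{\rall}[2]{(#1\ \mathsf{all}\ #2)}
\newcommand{\rsome}[2]{(#1\ \mathsf{some}\ #2)}
\newcommand{\dis}[4]{[#1,#2\mid #3,#4]}
\newcommand{\up}{{\uparrow}}
\newcommand{\rn}[1]{\textnormal{\textsc{#1}}}

\title{Two-Element Models and the Limits of\\ Relational Syllogistic Proof Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
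Kruckman and Moss proved that the logic of \emph{all}, \emph{some}, and relative
clauses $\rall{r}{x}$ cannot be axiomatized by rules with boundedly many premises.
We give a short proof which uses only two-element models. We also derive their
three completeness theorems for this logic from one lemma, and we extend the
negative result to every larger language in their family of eight.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the limits of syllogistic reasoning about relations.
A small example shows where the limits come from. Write $\rall{r}{p}$ for the
things which bear the relation $r$ to every $p$, and suppose that something
belongs to $\rall{r}{\rall{r}{p}}$. If there are no $p$'s, then $\rall{r}{p}$ is
the whole domain. Our individual then bears $r$ to everything, and so belongs to
$\rall{r}{q}$, whatever $q$ may be. Thus either $p$ or $\rall{r}{q}$ is nonempty.
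By nesting terms we can force longer and longer disjunctions of this kind.
A syllogistic proof has no way to record them, and we shall make this precise by
a counting argument.

\subsection{Syntax and semantics}

We use the languages of Kruckman and Moss~\cite{KM}. Fix infinite sets of
\emph{nouns} and \emph{verbs}. A \emph{model} consists of a set $M$, possibly
empty, a subset $\sem{p}\subseteq M$ for each noun $p$, and a relation
$\sem{r}\subseteq M\times M$ for each verb $r$. Symbols left unmentioned in the
description of a model denote $\emptyset$. \emph{Terms} are generated from nouns
by three constructors, interpreted as follows:
\begin{align*}
\sem{\rall{r}{x}} &= \{m\in M : m\sem{r}m' \text{ for every } m'\in\sem{x}\},\\
\sem{\rsome{r}{x}} &= \{m\in M : m\sem{r}m' \text{ for some } m'\in\sem{x}\},\\
\sem{\overline{x}} &= M\setminus\sem{x}.
\end{align*}
The \emph{sentence} $(\all{x}{y})$ says that $\sem{x}\subseteq\sem{y}$, and
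$(\some{x}{y})$ says that $\sem{x}\cap\sem{y}\neq\emptyset$. We call $x$ and $y$
the \emph{sides} of these sentences. A \emph{theory} $\Gamma$ is any collection
of sentences, and $\Gamma\models\varphi$ means that $\varphi$ holds in all its
models.

The language $\lang_1$ has only $\rall{r}{x}$ and $(\all{x}{y})$. Adding
$\rsome{r}{x}$, complements, or both gives $\lang_3$, $\lang_4$, and $\lang_5$.
Adding $(\some{x}{y})$ to these four languages gives $\lang_2$, $\lang_{3.5}$,
$\lang_{4.5}$, and $\lang_{5.5}$, respectively. Our main subject is $\lang_2$.
We also use its extension $\lang_2^+$ by the sentences
$(\all{a}{b})\lor(\some{x}{y})$, which we abbreviate as $\dis{a}{b}{x}{y}$.

\subsection{Related work}

Theorem~\ref{main} below is due to Kruckman and Moss~\cite[\S2.2]{KM}, and theirs
is the only earlier proof we know. It classifies the consequences of certain
theories. For $\mathsf{all}$-sentences, this takes a completeness theorem, a
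normal form for derivations, and a parity argument. For $\mathsf{some}$-sentences,
it takes a case analysis with six kinds of countermodel. We keep their observation
about individuals related to everything, as in the example above. But we use
different theories, and we do not classify their consequences. The new step is to
move one noun in a two-element model and see which sentences can detect the move.

The general plan of defeating rules with $n$ premises by offering more than $n$
countermodels is not new. It is used for syllogistic languages by Pratt-Hartmann
and Moss~\cite{PHM} and by Pratt-Hartmann~\cite{PH}, and it appears earlier in
database theory~\cite{CFP}.

The proof systems in Section~\ref{positive}, and their completeness theorems,
also come from~\cite{KM}. Our model there is a common form of several canonical
models in that paper. The idea of restoring completeness by enlarging the language
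goes back to Pratt-Hartmann~\cite{PH14}, and the passage from bounded proofs to
polynomial time follows McAllester~\cite{McA}.

\subsection{Syllogistic proof systems and bounded degree}\label{degree}

A \emph{syllogistic proof system} consists of finitely many rules, each with a
fixed finite list of premises and one conclusion. Rules may contain variables for
nouns, verbs, terms, and sentences. Proofs are finite trees of substitution
instances of the rules, and no assumption is ever withdrawn.

As in~\cite{KM}, write $\Gamma\models_n\varphi$ if $\varphi$ labels the root of a
finite tree of sentences in which each node either is a leaf belonging to
$\Gamma$, or has at most $n$ children and is a semantic consequence of them.
Every proof in a sound syllogistic system is such a tree, with $n$ the largest
number of premises in a rule. So a language has a sound and complete syllogistic
system only if $\models$ coincides with $\models_n$ for some $n$.

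A sound syllogistic system is \emph{boundedly complete} if from any finite set
$\Gamma\cup\{\varphi\}$ one can compute, in polynomial time, a set of sentences
within which $\varphi$ has a proof from $\Gamma$ whenever $\Gamma\models\varphi$.

\subsection{Results}

Our principal aim is the leading result of~\cite{KM}: in $\lang_2$, the relation
$\models$ differs from every $\models_n$. Section~\ref{negative} contains the
whole proof and uses nothing beyond the definitions above.

Kruckman and Moss list three further main results on $\lang_2$. It is completely
axiomatized using either of two non-syllogistic devices, its extension $\lang_2^+$
has a boundedly complete syllogistic system, and its consequence relation is in
\textsc{Ptime}. Section~\ref{positive} obtains all of these from a single lemma.
We do not revisit their completeness and complexity results for $\lang_3$ through
$\lang_{5.5}$.

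Section~\ref{larger} shows that the two-element argument applies to those six
languages too. Thus $\lang_1$ is the only one of the eight with a sound and
complete syllogistic system. For $\lang_3$ and $\lang_{3.5}$, this confirms an
expectation stated in~\cite[\S3.2]{KM}. The case of $\lang_{5.5}$ was already
known from~\cite{PHM}; see~\cite[\S5]{KM}.

\section{$\lang_2$: No bound on the number of premises}\label{negative}

\begin{theorem}\label{main}
For every $n$, there are a finite $\lang_2$-theory $\Gamma_n$ and an
$\lang_2$-sentence $\varphi$ with $\Gamma_n\models\varphi$ but
$\Gamma_n\not\models_n\varphi$. Hence no syllogistic proof system is sound and
complete for $\lang_2$.
\end{theorem}

\paragraph{The theories $\Gamma_n$}
We may assume $n\geq1$. Take nouns $a,b$ and verbs $r_0,\dots,r_n$, and define
the terms
\[
c_j=\rall{r_j}{a},\qquad w_0=c_0,\qquad
w_j=\rall{r_j}{\rall{r_j}{w_{j-1}}}\quad(j\geq1).
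\]
Let
\[
\Gamma_n=\{\some{w_n}{w_n}\}\cup\{\all{c_j}{a},\ \all{c_j}{b} : 0\leq j\leq n\}.
\]

\begin{lemma}\label{valid}
In any model in which $w_n$ is nonempty, some $c_j$ is nonempty.
Hence $\Gamma_n\models\some{a}{b}$.
\end{lemma}

\begin{proof}
Suppose that every $c_j$ is empty. Then $w_0$ is empty. If $w_{j-1}$ is empty,
then $\rall{r_j}{w_{j-1}}$ is the whole domain, so
$\sem{w_j}\subseteq\sem{c_j}=\emptyset$. By induction, $w_n$ is empty.
\end{proof}

\paragraph{The models $\N_i$ and $\M_i$}
For $0\leq i\leq n$, let $\N_i$ have domain $D=\{0,1\}$, with
\[
\sem{a}=\sem{b}=\{0\},\qquad \sem{r_i}=\{0\}\times D,
\]
and all other verbs empty. Let $\M_i$ be the same, except that $\sem{a}=\{1\}$.
In both models, for every verb $r$ and term $t$,
\begin{equation}\label{values}
\sem{\rall{r}{t}}=
\begin{cases}
D & \text{if } \sem{t}=\emptyset,\\
\{0\} & \text{if } \sem{t}\neq\emptyset \text{ and } r=r_i,\\
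\emptyset & \text{if } \sem{t}\neq\emptyset \text{ and } r\neq r_i.
\end{cases}
\end{equation}
In particular, $\sem{c_j}\subseteq\{0\}$ for all $j$. Also $0\in\sem{w_i}$, and
then successively $\sem{w_j}=D$ for all $j>i$. So $0\in\sem{w_n}$, and
$\N_i\models\Gamma_n$.

\begin{lemma}\label{one}
If $\Gamma_n\models\psi$ and $\psi$ contains a verb, then $\psi$ fails in at most
one $\M_i$.
\end{lemma}

\begin{proof}
By (\ref{values}) and induction, each term denotes sets of the same size in $\N_i$
and $\M_i$. One side of $\psi$ has the form $\rall{r}{t}$. Take any $i$ with
$r_i\neq r$. Then this side denotes $\emptyset$ in both models, or $D$ in both.
So the truth of $\psi$ depends only on the size of the other side. Since $\psi$
holds in $\N_i$, it holds in $\M_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider a tree witnessing $\Gamma_n\models_n\varphi$ for some $\varphi$. All its
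labels are consequences of $\Gamma_n$. We show by induction that each label fails
in at most one $\M_i$.

Lemma~\ref{one} handles labels containing a verb, including all members of
$\Gamma_n$. Any other label $\psi$ follows from its at most $n$ children. Each
child fails in at most one of the $n+1$ models $\M_i$, so some $\M_i$ satisfies
all the children, and hence $\psi$. But $\psi$ has no verbs, and the $\M_i$ differ
only in their verbs. So $\psi$ holds in all of them.

The sentence $(\some{a}{b})$ fails in all $n+1\geq2$ models $\M_i$. Therefore
$\Gamma_n\not\models_n\some{a}{b}$, although $\Gamma_n\models\some{a}{b}$ by
Lemma~\ref{valid}. The assertion about proof systems follows from
Section~\ref{degree}.
\end{proof}

\begin{remark}
Like the proof in~\cite{KM}, this one uses two nouns and $n+1$ verbs. It does not
answer the question, raised there, of what happens over a fixed finite set of
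verbs.
\end{remark}

\section{$\lang_2$ and $\lang_2^+$: Completeness from one model}\label{positive}

We turn to the positive results. Throughout this section, fix a theory $\Gamma$
and a sentence $\varphi$. They belong to $\lang_2$ in Sections~\ref{cases}
and~\ref{chains}, and to $\lang_2^+$ otherwise. Let $T$ be the set of terms
occurring in $\Gamma\cup\{\varphi\}$, including subterms. A \emph{$T$-proof} is a
proof all of whose terms lie in $T$.

\subsection{The base rules and the model}

Each of the three systems contains the following evidently sound rules.
\begin{gather*}
\infer[\rn{axiom}]{\all{x}{x}}{}\qquad
\infer[\rn{barbara}]{\all{x}{z}}{\all{x}{y} & \all{y}{z}}\\[1ex]
\infer[\rn{anti}]{\all{\rall{r}{y}}{\rall{r}{x}}}{\all{x}{y}}\qquad
\infer[\rn{darii}]{\some{x}{z}}{\some{x}{y} & \all{y}{z}}\\[1ex]
\infer[\rn{some}_1]{\some{x}{x}}{\some{x}{y}}\qquad
\infer[\rn{some}_2]{\some{y}{x}}{\some{x}{y}}
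\end{gather*}

If $\varphi$ is $(\some{x}{y})$ or $\dis{a}{b}{x}{y}$, call a subset of $T$
\emph{forbidden} when it contains both $x$ and $y$. If $\varphi$ is
$(\all{a}{b})$, no subset is forbidden.

\begin{definition}
Let $\leq$ be a preorder on $T$, and write $\up t=\{u\in T:t\leq u\}$. A pair
$(t,u)$ is \emph{blocked} if $\up t\cup\up u$ is forbidden. The preorder is
\emph{admissible} if the following hold whenever the terms shown lie in $T$:
\begin{itemize}
\item[(A1)] If $t\leq u$, then $\rall{r}{u}\leq\rall{r}{t}$.
\item[(A2)] If $(t,t)$ is blocked, then $z\leq\rall{r}{t}$.
\end{itemize}
\end{definition}

We shall use blocked pairs in the following way.
\begin{itemize}
\item[$(*)$] If $(t,u)$ is blocked, there are $e,f\in\{t,u\}$ with $e\leq x$ and
$f\leq y$. The rules $(\rn{some}_1)$ and $(\rn{some}_2)$ lead from
$(\some{t}{u})$ to $(\some{e}{f})$.
\end{itemize}

\begin{lemma}\label{model}
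For every admissible preorder there is a model $\M$ such that, for all $t,u\in T$:
\begin{enumerate}
\item If $t\leq u$, then $\M\models\all{t}{u}$. The converse holds when $(t,t)$
is not blocked.
\item $\M\models\some{t}{u}$ if and only if $(t,u)$ is not blocked.
\end{enumerate}
\end{lemma}

\begin{proof}
The points of $\M$ are the nonempty upward closed subsets of $T$ which are not
forbidden. Put $P\in\sem{p}$ iff $p\in P$, and put $P\sem{r}Q$ iff
$\rall{r}{u}\in P$ for some $u\in Q$. We show by induction on $t\in T$ that
$P\in\sem{t}$ iff $t\in P$. For nouns this is the definition.

If $\rall{r}{t}\in P$, then $P\sem{r}Q$ for every $Q$ containing $t$, so
$P\in\sem{\rall{r}{t}}$. Suppose instead that $\rall{r}{t}\in T\setminus P$.
As $P$ is nonempty and upward closed, (A2) shows that $(t,t)$ is not blocked.
So $\up t$ is a point of $\sem{t}$. If $P\sem{r}\up t$, then $\rall{r}{u}\in P$
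for some $u\geq t$, and (A1) puts $\rall{r}{t}$ in $P$, a contradiction. Thus
$P\notin\sem{\rall{r}{t}}$.

Part (1) follows, using the point $\up t$ for the converse. For (2), some point
contains both $t$ and $u$ exactly when $\up t\cup\up u$ is a point.
\end{proof}

When $\varphi$ is $(\some{x}{y})$ or $\dis{a}{b}{x}{y}$, the pair $(x,y)$ is
blocked, so this model falsifies $(\some{x}{y})$. The remaining form of $\varphi$
can be settled for all three systems at once.

\begin{proposition}\label{allcase}
If $\varphi=(\all{a}{b})$ and $\Gamma\models\varphi$, then $\varphi$ has a
$T$-proof from $\Gamma$ using only $(\rn{axiom})$, $(\rn{barbara})$, and
$(\rn{anti})$.
\end{proposition}

\begin{proof}
Let $t\leq u$ mean that $(\all{t}{u})$ has such a proof. No pair is blocked, and
this preorder is admissible. Its model satisfies the $\mathsf{all}$-sentences of
$\Gamma$ and every $\mathsf{some}$-sentence over $T$. So it satisfies $\Gamma$,
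hence $\varphi$. By Lemma~\ref{model}(1), $a\leq b$.
\end{proof}

In particular, these three rules are complete for $\lang_1$.

\subsection{Completeness with proof by cases}\label{cases}

The rule (\rn{cases}) concludes $\Delta\vdash\psi$ from
\[
\Delta\cup\{\some{t}{t}\}\vdash\psi \quad\text{and}\quad
\Delta\cup\{\all{z}{\rall{r}{t}}\}\vdash\psi.
\]
It is sound because every model satisfies one of the two withdrawn sentences.

\begin{theorem}
The base rules together with $(\rn{cases})$ are complete for $\lang_2$.
\end{theorem}

\begin{proof}
By Proposition~\ref{allcase}, we may take $\varphi=(\some{x}{y})$. Suppose
$\Gamma\nvdash\varphi$. As proofs are finite, there is a maximal
$\Delta\supseteq\Gamma$ with $\Delta\nvdash\varphi$. Let $t\leq u$ mean
$\Delta\vdash\all{t}{u}$. This is a preorder satisfying (A1).

If $(t,u)$ is blocked, then $\Delta\cup\{\some{t}{u}\}\vdash\varphi$, by $(*)$,
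(\rn{darii}), and $(\rn{some}_2)$. So $(\some{t}{u})\notin\Gamma$. When $t=u$,
the rule (\rn{cases}) also shows that
$\Delta\cup\{\all{z}{\rall{r}{t}}\}\nvdash\varphi$, and maximality gives (A2).
The model of Lemma~\ref{model} therefore satisfies $\Gamma$ and falsifies
$\varphi$.
\end{proof}

\subsection{Completeness with chains}\label{chains}

\begin{definition}
The \emph{$t$-links} are the pairs of terms obtained from a pair
$(z,\rall{r}{t})$ by zero or more steps
$(u,v)\mapsto(\rall{s}{v},\rall{s}{u})$, with any verbs $s$.
A \emph{chain} from $v_0$ to $u_{m+1}$ is a list
\[
(\all{v_0}{u_1}),\ (\all{v_1}{u_2}),\ \dots,\ (\all{v_m}{u_{m+1}})\qquad(m\geq0)
\]
in which $(u_k,v_k)$ is a $t_k$-link for $1\leq k\leq m$. The $t_k$ are its
\emph{missing link terms}. An \emph{$(x,y)$ chain system} is a finite list of
chains such that, for each missing link term $t$ of each chain, there are earlier
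chains from $t$ to $x$ and from $t$ to $y$.
\end{definition}

The schema (\rn{chains}) infers $(\some{x}{y})$ from $(\some{e}{f})$ and the
sentences of an $(x,y)$ chain system which has chains from $e$ to $x$ and from
$f$ to $y$.

For soundness, note that if $\sem{t}=\emptyset$, then $\sem{u}\subseteq\sem{v}$
for every $t$-link $(u,v)$. Suppose that the premises hold and
$\sem{x}\cap\sem{y}=\emptyset$. By induction along the system, the missing link
terms of each chain are empty, and its first term is included in its last.
So $\sem{e}\cap\sem{f}=\emptyset$, a contradiction.

\begin{theorem}
The base rules together with $(\rn{chains})$ are complete for $\lang_2$.
\end{theorem}

\begin{proof}
Again take $\varphi=(\some{x}{y})$, and suppose $\Gamma\nvdash\varphi$. Consider
the $(x,y)$ chain systems whose sentences are all provable from $\Gamma$. These
are closed under concatenation. Let $t\leq u$ mean that one of them has a chain
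from $t$ to $u$.

One-sentence chains show that $t\leq u$ whenever $\Gamma\vdash\all{t}{u}$, so
$\leq$ is reflexive. For transitivity, join two chains by applying (\rn{barbara})
to the last sentence of one and the first sentence of the other. For (A1), reverse
a chain and apply (\rn{anti}) to each sentence. Neither operation introduces a new
missing link term, so the resulting chain may be appended to a system containing
the old ones. For (A2), take a system with chains from $t$ to $x$ and from $t$ to
$y$, and append the chain
\[
(\all{z}{z}),\ (\all{\rall{r}{t}}{\rall{r}{t}}).
\]
Thus $\leq$ is admissible. If $(\some{t}{u})\in\Gamma$, then $(t,u)$ is not
blocked, or else $(*)$ and (\rn{chains}) would prove $\varphi$. So the model of
Lemma~\ref{model} satisfies $\Gamma$ and falsifies $\varphi$.
\end{proof}

\subsection{Bounded completeness and polynomial time for $\lang_2^+$}

For $\lang_2^+$, add the following to the base rules.
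{\small
\begin{gather*}
\infer[\rn{e}_1]{\dis{a}{b}{a}{a}}{}\qquad
\infer[\rn{e}_2]{\dis{b}{\rall{r}{a}}{a}{a}}{}\\[1ex]
\infer[\rn{w}_1]{\dis{a}{b}{x}{y}}{\all{a}{b}}\quad
\infer[\rn{w}_2]{\dis{a}{b}{x}{y}}{\some{x}{y}}\quad
\infer[\rn{s}_1]{\dis{a}{b}{x}{x}}{\dis{a}{b}{x}{y}}\quad
\infer[\rn{s}_2]{\dis{a}{b}{y}{x}}{\dis{a}{b}{x}{y}}\\[1ex]
\infer[\rn{b}]{\dis{a}{c}{x}{y}}{\dis{a}{b}{x}{y} & \dis{b}{c}{x}{y}}\qquad
\infer[\rn{a}]{\dis{\rall{r}{b}}{\rall{r}{a}}{x}{y}}{\dis{a}{b}{x}{y}}\\[1ex]
\infer[\rn{d}_1]{\some{x}{y}}
  {\some{e}{f} & \dis{e}{x}{x}{y} & \dis{f}{y}{x}{y}}\\[1ex]
\infer[\rn{d}_2]{\dis{a}{b}{x}{y}}
  {\dis{a}{b}{e}{f} & \dis{e}{x}{x}{y} & \dis{f}{y}{x}{y}}
\end{gather*}}%
In $(\rn{e}_1)$ and $(\rn{e}_2)$, the first disjunct holds if $a$ is empty and the
second holds otherwise. In $(\rn{d}_1)$ and $(\rn{d}_2)$, if $x$ and $y$ are
disjoint, the last two premises make $e$ and $f$ disjoint. So these four rules are
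sound. The others are weakenings, or base rules with a disjunct carried along.

\begin{theorem}
If $\Gamma\models\varphi$ in $\lang_2^+$, then $\varphi$ has a $T$-proof from
$\Gamma$. Hence the system is boundedly complete, and the consequence relations of
$\lang_2^+$ and $\lang_2$ are in \textnormal{\textsc{Ptime}}.
\end{theorem}

\begin{proof}
Here ``provable'' means provable from $\Gamma$ by a $T$-proof. By
Proposition~\ref{allcase}, we may take $\varphi$ to be $(\some{x}{y})$ or
$\dis{a}{b}{x}{y}$. Suppose it is not provable. In view of $(\rn{w}_2)$,
$(\some{x}{y})$ is not provable in either case.

Let $t\leq u$ mean that $\dis{t}{u}{x}{y}$ is provable. By (\rn{axiom}),
$(\rn{w}_1)$, (\rn{b}), and (\rn{a}), this is a preorder satisfying (A1), and
$t\leq u$ whenever $(\all{t}{u})\in\Gamma$. For a blocked pair $(t,u)$, choose
$e,f$ as in $(*)$. Then:
\begin{itemize}
\item[(i)] $(\some{t}{u})\notin\Gamma$, by $(*)$ and $(\rn{d}_1)$.
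\item[(ii)] If $\dis{c}{d}{t}{u}$ is provable, then $c\leq d$, by $(\rn{s}_1)$,
$(\rn{s}_2)$, and $(\rn{d}_2)$.
\end{itemize}
Applying (ii) to $(\rn{e}_2)$ gives (A2). The model of Lemma~\ref{model} satisfies
$\Gamma$, by (i) and (ii), and it falsifies $(\some{x}{y})$. If $\varphi$ is
$\dis{a}{b}{x}{y}$, then $a\not\leq b$. So $(a,a)$ is not blocked, by $(\rn{e}_1)$
and (ii), and the model falsifies $(\all{a}{b})$ as well. Thus
$\Gamma\not\models\varphi$.

For finite $\Gamma$, there are $O(|T|^4)$ sentences with terms in $T$, and
polynomially many rule instances among them. We can list these and close $\Gamma$
under them in polynomial time.
\end{proof}

\section{$\lang_3$ through $\lang_{5.5}$: Adding term formers}\label{larger}

\begin{theorem}\label{seven}
In each of $\lang_3$, $\lang_{3.5}$, $\lang_4$, $\lang_{4.5}$, $\lang_5$, and
$\lang_{5.5}$, the relation $\models$ differs from every $\models_n$. So none of
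these languages has a sound and complete syllogistic proof system.
\end{theorem}

We first isolate what was used in Section~\ref{negative}. Fix $n\geq1$ and nouns
$a,b$. A sentence is \emph{plain} if it has no verbs and no nouns other than $a$
and $b$. A family of models $\N_0,\dots,\N_n$ on $D=\{0,1\}$ is \emph{suitable} if:
\begin{itemize}
\item In each $\N_i$, we have $\sem{a}=\sem{b}=\{0\}$, and every other noun
denotes $\emptyset$ or $D$.
\item Each verb $r$ denotes a relation of the form $A_{r,i}\times D$ in $\N_i$,
and $A_{r,i}\in\{\emptyset,D\}$ for all but at most one $i$.
\end{itemize}
The family in Section~\ref{negative} is suitable.

\begin{lemma}\label{general}
Suppose that $\Gamma$ contains no plain sentence and holds in every member of a
suitable family. Then $\Gamma\not\models_n\some{a}{b}$ and
$\Gamma\not\models_n\all{a}{b}$, even if the trees may use all sentences of
$\lang_{5.5}$.
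\end{lemma}

\begin{proof}
Obtain $\M_i$ from $\N_i$ by setting $\sem{a}=\{1\}$. In both models,
$\rall{r}{t}$ and $\rsome{r}{t}$ denote $A_{r,i}$ if $t$ is nonempty, and they
denote $D$ and $\emptyset$, respectively, otherwise. By induction, each term has
the same size in the two models.

A sentence which is not plain has a side which, after removing outer complements,
either begins with a verb or is a noun other than $a$ and $b$. For all but at most
one $i$, that side denotes $\emptyset$ in both models or $D$ in both. As in
Lemma~\ref{one}, a non-plain consequence of $\Gamma$ therefore fails in at most
one $\M_i$.

A plain sentence true in one $\M_i$ is true in all of them. So the induction in
the proof of Theorem~\ref{main} shows that whenever $\Gamma\models_n\psi$, the
sentence $\psi$ fails in at most one $\M_i$. But $(\some{a}{b})$ and
$(\all{a}{b})$ fail in all of them.
\end{proof}

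\begin{proof}[Proof of Theorem~\ref{seven}]
Each of the six languages contains $\lang_2$, $\lang_3$, or $\lang_4$. So it is
enough to find, in each of these three, a theory which meets the hypotheses of
Lemma~\ref{general} and entails $(\some{a}{b})$ or $(\all{a}{b})$. In $\lang_2$
we have $\Gamma_n$. The other two theories borrow devices from the hardness
reductions in~\cite[\S3.1 and \S4.1]{KM}.

\emph{The theory in $\lang_3$.} With $c_j$ and $w_n$ as in
Section~\ref{negative}, take
\[
\all{a}{w_n},\qquad \all{a}{\rall{r_j}{c_j}},\qquad
\all{\rsome{r_j}{c_j}}{b}\qquad(0\leq j\leq n).
\]
If $m\in\sem{a}$ in a model of these sentences, then some $c_j$ is nonempty by
Lemma~\ref{valid}. Hence
$m\in\sem{\rall{r_j}{c_j}}\subseteq\sem{\rsome{r_j}{c_j}}\subseteq\sem{b}$.
So the theory entails $(\all{a}{b})$. It holds in each $\N_i$ of
Section~\ref{negative}. Indeed, $0\in\sem{w_n}$ there, and the terms
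$\rall{r_j}{c_j}$ and $\rsome{r_j}{c_j}$ both denote $\{0\}$ if $j=i$, and denote
$D$ and $\emptyset$, respectively, if $j\neq i$.

\emph{The theory in $\lang_4$.} Use new nouns $p_0,\dots,p_{n+1}$ and new verbs
$s_0,\dots,s_n$. Take $(\all{a}{p_0})$, $(\all{p_{n+1}}{b})$, and for
$0\leq j\leq n$,
\begin{gather*}
\all{p_j}{\rall{r_j}{\overline{p_j}}},\qquad
\all{\overline{p_{j+1}}}{\rall{s_j}{p_{j+1}}},\\
\all{a}{\rall{r_j}{p_j}},\qquad
\all{\overline{b}}{\rall{s_j}{\overline{p_{j+1}}}},\\
\all{\rall{r_j}{a}}{\overline{\rall{s_j}{a}}}.
\end{gather*}
Suppose that $m\in\sem{a}\setminus\sem{b}$ in a model of these sentences. Then
$m\in\sem{p_j}\setminus\sem{p_{j+1}}$ for some $j$. By the first two rows, $m$
bears both $r_j$ and $s_j$ to everything. This contradicts the third row, so the
theory entails $(\all{a}{b})$.

Define $\N_i$ by $\sem{a}=\sem{b}=\{0\}$, with $\sem{p_j}=D$ for $j\leq i$ and
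$\sem{p_j}=\emptyset$ for $j>i$. Put $\sem{r_j}=A_j\times D$ and
$\sem{s_j}=(D\setminus A_j)\times D$, where $A_j$ is $D$, $\{0\}$, or $\emptyset$
according as $j<i$, $j=i$, or $j>i$. This family is suitable, and each member
satisfies $(\all{a}{p_0})$ and $(\all{p_{n+1}}{b})$. The first row holds because
each $p_j$ denotes $\emptyset$ or $D$. In the second row, the left sentence holds
because $0\in A_j$ for $j\leq i$, while $p_j$ is empty for $j>i$. The right
sentence holds because $1\notin A_j$ for $j\geq i$, while $\overline{p_{j+1}}$ is
empty for $j<i$. In the third row, both sides denote $A_j$.
\end{proof}

\end{document}
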